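\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Integer Plane Multiflows and Demand Faces:\\ One Bit per Face, and the Hardness of Maximisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Integer Plane Multiflows and Demand Faces}
\institute{}
\maketitle

\begin{abstract}
We study the exact solvability of integer multiflow problems in which the supply and demand graphs together are planar, with no Eulerian assumption. Suppose that the demand edges are drawn in $k$ faces of the supply graph. We first characterise integer feasibility by a choice of one bit per face. This gives an algorithm running in $2^k$ times a polynomial, for arbitrary capacities and demands, and also for vertex-disjoint paths. We then prove that integer multiflow maximisation is NP-hard already for $k=1$, with a tree as supply graph. Finally, we extend this hardness to half-integer flows, and to every fixed denominator. The algorithm extends Seb\H{o}'s theorem from a bounded number of demand edges to a bounded number of demand faces. The hardness results answer the two complexity questions left open by Garg, Kumar and Seb\H{o}.
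\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G=(V,E)$ be an undirected \emph{supply graph} with capacities $c:E\to\mathbb{Z}_+$, and let $H=(V,F)$ be a loopless \emph{demand graph}. A \emph{multiflow}, or just a \emph{flow}, puts nonnegative weights on paths of $G$ that join the two ends of a demand edge, so that the total weight through each $e\in E$ is at most $c(e)$. It is \emph{$1/q$-integer} if all weights are multiples of $1/q$. The cases $q=1$ and $q=2$ are the \emph{integer} and \emph{half-integer} flows.

In the \emph{demand problem} we are also given $d:F\to\mathbb{Z}_+$, and we ask for a flow sending exactly $d(f)$ units for every $f\in F$. In the \emph{maximisation problem} we ask for a flow of largest total weight, called its \emph{value}. An instance is \emph{plane} if it comes with a drawing of $G+H=(V,E\cup F)$ without crossings. A face of $G$ in which some demand edge is drawn is a \emph{demand face}. Their number is denoted by $k$.

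The plane demand problem goes back to Seymour \cite{seymour}. He proved that it has a half-integer solution whenever the capacity of each cut is at least the demand across it (the \emph{cut condition}), and an integer solution if moreover the instance is Eulerian. Without the Eulerian assumption, Middendorf and Pfeiffer \cite{mp} showed that the integer problem is NP-complete. Exact results for other planar classes, such as \cite{bk,ps}, keep that assumption.

Two parameters have been used to locate the difficulty. The first is $|F|$: Seb\H{o} \cite{sebo93} gave a polynomial algorithm when it is fixed. The second is $k$, which is at most $|F|$ and can be much smaller. Under the cut condition, Korach and Penn \cite{kp} route all but $k-1$ units of demand, and Frank and Szigeti \cite{fs} route everything if the cuts have enough surplus. Frank \cite{frank} characterised integer feasibility for $k=2$. Whether Seb\H{o}'s theorem extends to a fixed number of faces is recorded as an open question in \cite[Chapter 74]{schrijver} and \cite{ns}. For vertex-disjoint paths with terminals on $k$ faces, Schrijver \cite{homotopic} gave an algorithm whose exponent depends on $k$.For plane maximisation, Garg, Kumar and Seb\H{o} \cite{gks} and Huang et al.\ \cite{huang} found the first constant-factor approximations. The gaps and ratios were improved in \cite{gk,stv,schlomberg}. Two questions about exact solvability were raised in \cite{gks}. Can a maximum \emph{half-integer} plane multiflow be found in polynomial time? And can a maximum integer flow be found when the demand edges form a single tree in the dual, that is, when $k=1$? Maximisation is NP-hard for supply trees \cite{gvy}, but that result does not restrict $G+H$ to be planar.

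Our first result (Section~\ref{sec:parity}, Theorem~\ref{thm:parity}) characterises the existence of an integer packing of cuts, in an arbitrary graph, by the absence of a negative circuit in one of $2^{k-1}$ explicit weighted graphs. Working with distances between terminals is the idea behind Seb\H{o}'s algorithm \cite{sebo93}, and we rely on Seymour's theorem for the even case. The point here is that all parity information in a solution amounts to one bit per demand face, however many demand edges the face contains.

It follows (Section~\ref{sec:algorithms}, Theorems~\ref{thm:demand} and~\ref{thm:vertex}) that \emph{the integer plane demand problem is solvable in time $2^k$ times a polynomial}, with capacities and demands written in binary. The same bound holds for vertex-disjoint paths. So the problem is polynomial not only for fixed $k$, but as long as $k=O(\log |V|)$.

We then show (Section~\ref{sec:oneface}, Theorem~\ref{thm:oneface}) that maximisation behaves in the opposite way: it is strongly NP-hard when $G$ is a tree, and so for $k=1$. Finally (Section~\ref{sec:half}, Theorem~\ref{thm:half}), the hardness carries over to $1/q$-integer flows for every fixed $q$.

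Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:conclusions} summarises the results and says what remains open.

\section{Preliminaries}\label{sec:preliminaries}

Graphs may have parallel edges and loops, and functions are extended to sets by summation. A \emph{cut} $\delta(X)$ consists of the edges with exactly one end in its \emph{shore} $X$. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\medskip\noindent
{\bf Complete Packings and Plane Duality}

Let $D=(U,A\cup J)$ be a graph, with $A\cap J=\emptyset$, $c:A\to\mathbb{Z}_+$ and $d:J\to\mathbb{Z}_+$. A \emph{complete packing} is a family of cuts of $D$, repetitions allowed, such that
\begin{itemize}
\item every cut of the family contains exactly one edge of $J$;
\item every $e\in A$ is in at most $c(e)$ of the cuts;
\item every $f\in J$ is in exactly $d(f)$ of the cuts.
\end{itemize}
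The ends of the edges of $J$ are the \emph{terminals}, and they form the set $T$. We write $\rho(u,v)$ for the distance from $u$ to $v$ in $(U,A)$ with lengths $c$. It may be infinite.

We denote the dual of $G+H$ by $(G+H)^*$, and its edge set by $E^*\cup F^*$. Each dual edge inherits the capacity or demand of its primal edge. The following correspondence is due to Seymour \cite{seymour}.

\begin{lemma}\label{lem:dual}
Let $(G,H,c,d)$ be a plane instance, and put $D=(G+H)^*$, $A=E^*$, $J=F^*$. Then

a. the demand problem has an integer solution if and only if $D$ has a complete packing;

b. the graph $(T,J)$ has exactly $k$ components.
\end{lemma}

\begin{proof}
A path and its demand edge form a circuit of $G+H$, and the dual of a circuit is a cut. Conversely, the dual of a cut of $D$ is a subgraph of $G+H$ with all degrees even. If it has exactly one demand edge, then it contains a circuit through this edge, and hence a path of $G$ joining its ends. This proves a.

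Two faces of $G+H$ lie in the same face of $G$ exactly when one can be reached from the other by crossing demand edges only. This proves b. \qed
\end{proof}

\medskip\noindent
{\bf The Even Case}

We use Seymour's theorem in the following form.

\begin{lemma}[Seymour \cite{seymour}]\label{lem:seymour}
Let $K$ be a graph, $J$ a set of its edges, and $w:E(K)\to\mathbb{Z}_+$. Suppose that for every circuit $C$ the number $w(C)$ is even and $w(C\cap J)\le w(C\setminus J)$. Then $K$ has a complete packing for the demands $w$ on $J$ and the capacities $w$ on $E(K)\setminus J$.
\end{lemma}

The shores of this packing can be chosen laminar, and they can be computed, with their multiplicities, in polynomial time \cite{barahona,sebo97}. We also use that a negative circuit in an undirected graph can be detected in strongly polynomial time. See \cite[Chapter 29]{schrijver} for both facts.

\medskip\noindent
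{\bf Maps into Trees}

A laminar family of subsets of $T$, with multiplicities, is represented by a rooted tree $R$ and a map $\varphi:T\to V(R)$. The tree has one edge for each member, counted with its multiplicity. That member consists of the terminals mapped below the edge. Thus $\dist_R(\varphi(x),\varphi(y))$ is the number of members separating $x$ from $y$. Long paths of $R$ are stored by their lengths.

The next lemma is the classical extension property of trees. We include the proof for the sake of the algorithm.

\begin{lemma}\label{lem:extend}
Suppose that $\dist_R(\varphi(u),\varphi(v))\le\rho(u,v)$ for all $u,v\in T$. Then $\varphi$ can be extended to $U$, in polynomial time, so that this inequality holds for all $u,v\in U$.
\end{lemma}

\begin{proof}
We add one vertex $u$ at a time. For every vertex $v$ already mapped, let $B_v$ be the ball of radius $\rho(u,v)$ around $\varphi(v)$. Any two of these balls share a node, since the radii are integer or infinite and
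\[\dist_R(\varphi(v),\varphi(v'))\le\rho(v,v')\le\rho(u,v)+\rho(u,v').\]
Let $t_v$ be the node of $B_v$ nearest to the root. It is an ancestor of $\varphi(v)$, and is easily computed. Let $t$ be a deepest node among the $t_v$. Every ball is a subtree that contains a descendant of $t$, and whose top node is not deeper than $t$. So every ball contains $t$, and we put $\varphi(u):=t$. \qed
\end{proof}

\section{From Parities to Packings}\label{sec:parity}

In this section $D=(U,A\cup J)$ is an arbitrary graph, not necessarily planar, and $k$ is the number of components of $(T,J)$.

A \emph{parity function} is a map $p:T\to\{0,1\}$ such that
\[p(x)+p(y)\equiv d(xy)\pmod 2\qquad\text{for all } xy\in J.\]
On each component of $(T,J)$ it is determined by its value at one vertex. So \emph{there are at most $2^k$ parity functions.}

For distinct $x,y\in T$ with $\rho(x,y)<\infty$, let $\rho_p(x,y)$ be the largest integer that is at most $\rho(x,y)$ and congruent to $p(x)+p(y)$ modulo $2$. It equals $\rho(x,y)$ or $\rho(x,y)-1$. The weighted graph $K_p$ has vertex set $T$ and two kinds of edges:
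\begin{itemize}
\item every $f\in J$, with weight $-d(f)$;
\item a new edge $xy$, with weight $\rho_p(x,y)$, for every pair as above.
\end{itemize}
We call $p$ \emph{good} if all the numbers $\rho_p(x,y)$ are nonnegative and $K_p$ has no circuit of negative weight.

\begin{theorem}\label{thm:parity}
There is a complete packing in $D$ if and only if some parity function is good. From a good parity function, a complete packing can be computed in polynomial time.
\end{theorem}

\begin{proof}
Suppose first that $\delta(X_1),\dots,\delta(X_N)$ is a complete packing. Let $\sigma(u,v)$ be the number of indices $i$ such that $X_i$ separates $u$ from $v$, and define
\[p(x):=|\{i: x\in X_i\}|\bmod 2\qquad (x\in T).\]
Then $\sigma(x,y)\equiv p(x)+p(y)\pmod 2$ for all terminals $x,y$. Since $\sigma=d$ on $J$, the map $p$ is a parity function.

The function $\sigma$ satisfies the triangle inequality, and $\sigma\le c$ on $A$. Hence $\sigma\le\rho$. Taking parity into account, we obtain $0\le\sigma(x,y)\le\rho_p(x,y)$ for every new edge $xy$ of $K_p$.

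Let $C$ be a circuit of $K_p$. Each $X_i$ separates the ends of an even number of edges of $C$, and at most one of these edges is in $J$. So it separates at least as many edges of $C\setminus J$ as of $C\cap J$. Summing over $i$ gives
\[d(C\cap J)=\sigma(C\cap J)\le\sigma(C\setminus J)\le\rho_p(C\setminus J).\]
Thus $p$ is good.

\smallskip
Conversely, let $p$ be good. Put $w:=d$ on $J$ and $w:=\rho_p$ on the new edges of $K_p$. These are nonnegative integers, and $w(xy)\equiv p(x)+p(y)\pmod 2$ for every edge $xy$ of $K_p$. So $w(C)$ is even for every circuit $C$. As $K_p$ has no negative circuit, Lemma~\ref{lem:seymour} gives a complete packing in $K_p$ with laminar shores. Represent the shores by a tree $R$ and a map $\varphi:T\to V(R)$.

The capacities of the new edges are respected, so
\[\dist_R(\varphi(x),\varphi(y))\le\rho_p(x,y)\le\rho(x,y)\]
for all distinct terminals with $\rho(x,y)<\infty$. By Lemma~\ref{lem:extend} we can extend $\varphi$ to $U$.

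For each edge of $R$, take the cut of $D$ whose shore consists of the vertices mapped below that edge. On $T$ these shores agree with those of the packing in $K_p$, and all edges of $J$ have both ends in $T$. So each cut contains exactly one edge of $J$, and each $f\in J$ is in exactly $d(f)$ cuts. An edge $uv\in A$ is in
\[\dist_R(\varphi(u),\varphi(v))\le\rho(u,v)\le c(uv)\]
cuts. The family is therefore a complete packing. It is laminar, so it has $O(|U|)$ distinct members, and these can be read off from $\varphi$ together with their multiplicities. \qed
\end{proof}

The functions $p$ and $1-p$ define the same graph $K_p$. For $k\ge1$ it is therefore enough to test $2^{k-1}$ of them.

\section{From Packings to Paths}\label{sec:algorithms}

We now apply Theorem~\ref{thm:parity} to three routing problems.

\begin{theorem}\label{thm:demand}
Let $(G,H,c,d)$ be a plane instance with $k\ge1$ demand faces. The existence of an integer solution to the demand problem can be decided by one all-pairs shortest path computation and at most $2^{k-1}$ negative circuit tests, in graphs with at most $2|F|$ vertices. If a solution exists, it can then be found in polynomial time.
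\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual} we have to find a complete packing in $(G+H)^*$, where $(T,J)$ has $k$ components. Compute $\rho$, and test the parity functions up to complementation. If one of them is good, Theorem~\ref{thm:parity} gives a complete packing. Its cuts are turned into paths as in the proof of Lemma~\ref{lem:dual}. \qed
\end{proof}

For fixed $k$ the decision algorithm is strongly polynomial. Since Theorem~\ref{thm:parity} does not need planarity, we may add crossing edges to the dual, and this handles vertex-disjointness.

\begin{theorem}\label{thm:vertex}
Let $G+H$ be plane, with $k$ demand faces. In time $2^k$ times a polynomial, one can find pairwise vertex-disjoint paths in $G$ joining the ends of the demand edges, or decide that none exist.
\end{theorem}

\begin{proof}
Equivalently, we want vertex-disjoint circuits $C_f$ $(f\in F)$ in $G+H$ such that $C_f\cap F=\{f\}$. Let $U$ be the set of faces of $G+H$, and let $J=F^*$ with all demands $1$. Let $A$ contain an edge of capacity $1$ between any two distinct faces incident to a common vertex. We claim that the circuits exist if and only if $(U,A\cup J)$ has a complete packing. The theorem then follows from Theorem~\ref{thm:parity} and Lemma~\ref{lem:dual}b.

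Given the circuits, let $X_f$ be the set of faces inside $C_f$. The only edge of $J$ in $\delta(X_f)$ is $f^*$. If $X_f$ separates two faces incident to $v$, then $v$ lies on $C_f$. So each edge of $A$ is in at most one of these cuts.

Conversely, let $\delta(X_f)$ $(f\in F)$ be a complete packing, with $f^*\in\delta(X_f)$. The edges of $G+H$ with a face of $X_f$ on exactly one side form a subgraph with even degrees, whose only demand edge is $f$. Choose $C_f$ in this subgraph. Suppose that $C_f$ and $C_g$ share a vertex $v$, where $f\ne g$. Label each face at $v$ by the vector in $\{0,1\}^2$ recording its membership in $X_f$ and in $X_g$. Neither coordinate is constant, so two labels differ in both coordinates. The edge of $A$ between these two faces is in two cuts, a contradiction. \qed
\end{proof}

For maximisation the demands become variables, and we obtain a result in terms of $|F|$.

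\begin{corollary}\label{cor:max}
A maximum integer plane multiflow can be found in time $g(|F|)$ times a polynomial, for some function $g$.
\end{corollary}

\begin{proof}
In $(G+H)^*$ we have $|T|\le2|F|$. Try every map $p:T\to\{0,1\}$ with $\rho_p\ge0$. For a fixed $p$, maximise $d(F)$ over the nonnegative integer vectors $d$ for which $p$ is a good parity function. Write $d(xy)=2m(xy)+\bigl((p(x)+p(y))\bmod 2\bigr)$. This is then an integer program in the $|F|$ variables $m\ge0$, with one inequality for each circuit of $K_p$. Lenstra's algorithm \cite{lenstra} solves it within the stated time. By Theorem~\ref{thm:parity} and Lemma~\ref{lem:dual}, the best of these optima is the maximum value of an integer flow, and Theorem~\ref{thm:demand} finds the flow. \qed
\end{proof}

\section{Maximisation in One Face}\label{sec:oneface}

We show next that $|F|$ cannot be replaced by $k$ in Corollary~\ref{cor:max}, unless $\mathrm{P}=\mathrm{NP}$.

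It is convenient to stay in the dual. An instance of the \emph{tree problem} is a plane graph with a spanning tree $J$. The edges outside $J$ are called \emph{links} and have capacities $c(\ell)\in\mathbb{Z}_+$. For a link $\ell$, let $J[\ell]$ be the path of $J$ joining its ends. Every edge of $J$ is required to lie on such a path. The task is to maximise $x(J)$ over $x:J\to\mathbb{Z}_+$, subject to
\[x(J[\ell])\le c(\ell)\qquad\text{for every link }\ell.\]

The duals of the links form a spanning tree $G$ of the dual graph. Regard the duals of the edges of $J$ as demand edges. The unique path of $G$ joining the ends of $f^*$ consists of the edges $\ell^*$ with $f\in J[\ell]$. So \emph{the tree problem is integer plane multiflow maximisation with a tree as supply graph.}

\begin{theorem}\label{thm:oneface}
Integer plane multiflow maximisation is strongly NP-hard even if $G$ is a tree, and in particular if $k=1$.
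\end{theorem}

\begin{proof}
We reduce from planar monotone 3SAT, which is NP-complete by de Berg and Khosravi \cite{bk12}. The input has variables $z_1,\dots,z_n$ and $N$ clauses. Each clause has at most three literals, and these are all positive or all negative. The input also includes a crossing-free drawing of the variable--clause incidence graph, with $z_1,\dots,z_n$ in this order on a horizontal line, the positive clauses above it, and the negative clauses below it. After unit propagation we may suppose that every clause has two or three distinct variables.

\medskip\noindent
\emph{The variables.} Start the tree $J$ with a horizontal path $r_0m_1r_1m_2\dots m_nr_n$, and put $s_i:=r_{i-1}m_i$ and $t_i:=m_ir_i$. Every other edge of $J$ will be named after its end farther from this path. We also write the name of an edge for its $x$-value. For each $i$ add six pendant edges, each pair listed from left to right:
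\[a_i,a_i'\text{ at }r_{i-1}\text{, above};\qquad g_i,h_i\text{ at }m_i\text{, below};\qquad b_i',b_i\text{ at }r_i\text{, below}.\]
Add the following seven links. The capacity of each is the right-hand side of its inequality.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
(1)& a_ia_i' & a_i+a_i'\le1\\
(2)& r_{i-1}g_i & s_i+g_i\le1\\
(3)& h_ir_i & h_i+t_i\le1\\
(4)& b_i'b_i & b_i'+b_i\le1\\
(5)& g_ih_i & g_i+h_i\le1\\
(6)& a_i'm_i & a_i'+s_i\le1\\
(7)& g_ib_i' & g_i+t_i+b_i'\le2
\end{array}
\]
Along the upper side of the tree we meet $a_i,a_i',m_i$ in this order. Along the lower side we meet $r_{i-1},g_i,h_i,r_i,b_i',b_i$. Draw (1) and (6) above, and the other links below. No two links on the same side interleave, so there are no crossings. Moreover, no link passes above $a_i$ or below $b_i$. Hence we can place this drawing in a horizontal strip, with the vertices $a_i$ on its upper boundary and the vertices $b_i$ on its lower boundary.

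\medskip\noindent
\emph{The clauses.} Copy the drawing of the positive clauses above the strip, with $a_i$ in the place of $z_i$. If a clause has only two variables, double one of its two edges. Now each positive clause $C$ is joined to vertices $a_i,a_j,a_l$, where $j\ne i,l$, and possibly $i=l$.

Replace the edge from $C$ to $a_j$ by two pendant edges $u_C,v_C$ of $J$, attached at $a_j$ and running side by side along the old edge. Join their ends by a link. Let the other two edges of $C$ become links ending at $u_C$ and $v_C$, naming these two vertices so that no crossing arises. The capacities are
\[c(u_Cv_C)=1,\qquad c(u_Ca_i)=|i-j|+2,\qquad c(v_Ca_l)=|l-j|+2.\]
The path $J[u_Ca_i]$ consists of the edges $u_C$, $a_j$, $a_i$, and of $s_\mu,t_\mu$ for exactly $|i-j|$ indices $\mu$. The same holds for $J[v_Ca_l]$, with $v_C$ and $l$ in the place of $u_C$ and $i$.

Treat the negative clauses in the same way below the strip, using $b$ instead of $a$. The instance has polynomial size, and all capacities are at most $n+1$.

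\medskip\noindent
{\bf Claim}: The formula is satisfiable if and only if there is a solution with $x(J)\ge4n+N$.

\smallskip
The paths of the links (1)--(4) and of the links $u_Cv_C$ partition $J$. There are $4n+N$ of these links, each of capacity $1$. So $x(J)\ge4n+N$ holds exactly when all of them are tight.

Suppose that they are tight. Then (2), (3) and (5) give
\[s_i+t_i=2-g_i-h_i\ge1.\]
We also have $a_i+b_i\ge1$. Indeed, if $s_i=1$, then $a_i'=0$ by (6), so $a_i=1$. If $s_i=0$, then $g_i=t_i=1$, so $b_i'=0$ by (7), and $b_i=1$.

Declare $z_i$ true exactly when $a_i=0$. Consider a positive clause $C$. One of $u_C,v_C$ equals $1$, say $u_C$. The link $u_Ca_i$ gives
\[1+a_i+a_j+|i-j|\le|i-j|+2.\]
So $a_i=0$ or $a_j=0$, and $C$ is satisfied. For a negative clause the same argument gives $b_i=0$ or $b_j=0$. Then $a_i=1$ or $a_j=1$, and this clause is satisfied too.

Conversely, take a satisfying assignment and use the values
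\[
\begin{array}{l|cccccccc}
 & \ a_i\ & \ a_i'\ & \ s_i\ & \ g_i\ & \ h_i\ & \ t_i\ & \ b_i'\ & \ b_i\ \\ \hline
z_i\text{ true} &0&1&0&1&0&1&0&1\\
z_i\text{ false}\ &1&0&1&0&1&0&1&0
\end{array}
\]
Both rows satisfy (1)--(7), with equality in (1)--(4), and have $s_i+t_i=1$. For a clause $C$, put $(u_C,v_C):=(1,0)$ if $z_i$ or $z_j$ satisfies it. Otherwise $z_l$ satisfies it, and we put $(u_C,v_C):=(0,1)$.

Each of the two remaining links of $C$ has on its path one of $u_C,v_C$ and two $a$-edges, or two $b$-edges if $C$ is negative. By our choice at most two of these three edges have value $1$. The rest of the path contributes exactly $|i-j|$, respectively $|l-j|$. So all capacities are respected, and $x(J)=4n+N$. This proves the Claim and the theorem. \qed
\end{proof}

For a supply tree, the cut condition just says that no edge is overloaded. So it is also NP-hard to find integer demands of maximum sum satisfying the cut condition when $F^*$ is a single tree. This is the form in which the question appears in \cite{gks}.

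\section{From Integer to Half-Integer}\label{sec:half}

A $1/q$-integer flow for capacities $c$ is, after scaling, an integer flow for capacities $qc$. We therefore have to make all capacities in the tree problem divisible by $q$. We do this with a small instance that has capacities $q$ and forces the value $1$ on one edge.

Let $q\ge2$. The tree of the instance $\Gamma_q$ consists of a horizontal path $w_0w_1\dots w_q$ with edges $e_j=w_{j-1}w_j$, and of a pendant edge $y_j$ at $w_j$ for $1\le j\le q-1$. The links are $y_jw_{j-1}$ and $y_jw_{j+1}$ for each such $j$, and $w_0w_q$. All of them have capacity $q$.

Draw $y_j$ and its two links below the path if $j$ is odd, and above it if $j$ is even. Draw $w_0w_q$ below everything else. There are no crossings, and the upper side of $e_1$ is on the outer face. Put $\gamma:=q(q-1)+1$.

\begin{lemma}\label{lem:gadget}
Every solution of $\Gamma_q$, integer or not, has value at most $\gamma$. Equality holds if and only if all $e_j=1$ and all $y_j=q-1$.
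\end{lemma}

\begin{proof}
The constraints are
\[y_j+e_j\le q,\qquad y_j+e_{j+1}\le q\qquad(1\le j\le q-1),\qquad\qquad e_1+\dots+e_q\le q.\]
Add them up with the positive multipliers $1-j/q$, $j/q$ and $1/q$, respectively. Each $y_j$ gets coefficient $1$. Each $e_j$, $1\le j\le q$, gets coefficient $(1-j/q)+(j-1)/q+1/q=1$. The right-hand side is $q(q-1)+1$.

Equality holds exactly when all constraints are tight. In that case the $e_j$ are all equal and sum to $q$, which gives the stated values. These values are feasible. \qed
\end{proof}

\begin{theorem}\label{thm:half}
For every fixed $q\ge1$, finding a $1/q$-integer plane multiflow of maximum value is strongly NP-hard, even if $G$ is a tree and the capacities are integer. In particular, half-integer plane multiflow maximisation is NP-hard.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:oneface} we may suppose $q\ge2$. Take an instance of the tree problem with optimum $\mathrm{OPT}$, and a link $\ell=uv$. Insert a small copy of $\Gamma_q$ with $w_0=u$ in a face next to $\ell$, so that the upper side of $e_1$ faces $\ell$. Slide the end of $\ell$ along $e_1$, from $u$ to $w_1$, and raise the capacity of $\ell$ by $1$.

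The result is again an instance of the tree problem. The old links other than $\ell$ keep their constraints, and the constraint of $\ell$ becomes
\[x(J[\ell])+e_1\le c(\ell)+1,\]
where $J[\ell]$ and $c(\ell)$ refer to the old instance.

\medskip\noindent
{\bf Claim}: The new optimum is $\mathrm{OPT}+\gamma$.

\smallskip
An old optimum together with the solution of Lemma~\ref{lem:gadget} attains this value. Now consider any integer solution of the new instance.

If $e_1\ge1$, its restriction to the old tree is feasible for the old instance. So its value is at most $\mathrm{OPT}+\gamma$.

If $e_1=0$, then $\Gamma_q$ contributes at most $\gamma-1$, by Lemma~\ref{lem:gadget} and integrality. The restriction to the old tree violates at most the constraint of $\ell$, and by at most $1$. If it does, lowering one positive value on $J[\ell]$ by $1$ makes it feasible. So the restriction has value at most $\mathrm{OPT}+1$, and the Claim follows.

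\smallskip
Apply this operation at most $q-1$ times to each original link, until its capacity is divisible by $q$. All added links have capacity $q$. We obtain, in polynomial time, an instance whose capacities are multiples of $q$ and whose optimum exceeds $\mathrm{OPT}$ by a known amount. Dividing the capacities by $q$ gives the required instance of $1/q$-integer maximisation. \qed
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows how Theorem~\ref{thm:parity} detects an obstruction that the cut condition misses. Let $G$ be a circuit of length four, and let $H$ consist of its two diagonals, with all capacities and demands equal to $1$. Then $(G+H)^*$ is the complete graph on $\{1,2,3,4\}$, with $J=\{12,34\}$ and $k=2$.

Up to complementation there are two parity functions, $(0,1,0,1)$ and $(0,1,1,0)$. For the first, $\rho_p(1,3)=\rho_p(2,4)=0$, so the circuit $1,2,4,3$ has weight $-2$. For the second, $\rho_p(1,4)=\rho_p(2,3)=0$, so the circuit $1,2,3,4$ has weight $-2$. Neither function is good, and there is no integer flow.

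The second example shows that no fixed denominator suffices for maximum plane multiflows, even with one demand face. Give every link of $\Gamma_q$ capacity $1$. By Lemma~\ref{lem:gadget}, the corresponding supply tree has a \emph{unique} maximum flow. Its value is $q-1+1/q$, and its paths have weights $1/q$ and $1-1/q$. For $q=3$ the value is $7/3$, as in the non-half-integer example of \cite{gks}.

\section{Conclusions}\label{sec:conclusions}

Theorems~\ref{thm:demand}, \ref{thm:vertex}, \ref{thm:oneface} and~\ref{thm:half} can be summarised as follows.

\begin{theorem}\label{thm:main}
For plane instances with $k$ demand faces, the integer demand problem and the vertex-disjoint paths problem are solvable in time $2^k$ times a polynomial. Maximisation over $1/q$-integer flows is strongly NP-hard for every fixed $q\ge1$, already when $k=1$.
\end{theorem}

\noindent
{\bf a. Dependence on $k$}: By \cite{mp}, the factor $2^k$ cannot be replaced by a polynomial unless $\mathrm{P}=\mathrm{NP}$. Theorem~\ref{thm:parity} makes no use of planarity, and we do not know whether planarity allows $2^{o(k)}$.

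\medskip\noindent
{\bf b. Faces containing only the terminals}: We count the faces in which demand edges are drawn. One could assume less, namely that each demand edge has both ends on one of $k$ given faces. If $G$ is $3$-connected this makes no difference. A demand edge drawn in another face is then parallel to a supply edge of its given face, and can be redrawn there. For supply graphs with $2$-vertex cuts, our theorem does not cover this weaker assumption.

\medskip\noindent
{\bf c. Gaps}: Our results concern exact solvability. They do not improve the integrality gaps or the flow-cut gaps of \cite{gks,gk,schlomberg}, and in particular they do not determine the integer flow-cut gap.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
{\bf integer flows} & {\bf demand problem} & {\bf maximisation}\\ \hline
fixed $|F|$ & P \cite{sebo93} & P (Corollary~\ref{cor:max})\\ \hline
fixed $k$ & P (Theorem~\ref{thm:demand}) & NP-hard (Theorem~\ref{thm:oneface})\\ \hline
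general & NP-complete \cite{mp} & NP-hard \cite{mp,gks}\\ \hline\hline
{\bf half-integer flows} & P \cite{seymour} & NP-hard (Theorem~\ref{thm:half})\\ \hline
\end{tabular}
\end{center}

\end{document}
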